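\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}
\newcommand{\mc}{\mathcal}
\newcommand{\bk}{\mathfrak b_\kappa}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Surrounded Ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every uniform ultrafilter over an infinite cardinal $\mu$ lies
in the closure of each of $\tau$ pairwise disjoint open subsets of the space
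$U(\mu)$, provided only that $U(\mu)$ has $\tau$ pairwise disjoint nonempty
open subsets. In particular, every point of $U(\mu)$ is a $\mu^+$-point. This
settles a problem of Comfort and Hindman, whose answer was known for regular
$\mu$ and for $\mu$ of countable cofinality. It also follows that a uniform
ultrafilter over $\mu$ has an almost disjoint refinement if and only if there
is an almost disjoint family of size $2^\mu$ over $\mu$.

For singular $\mu$ the main tools are closed sets and club guessing.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Disjoint open sets around a point}
The closure of an open subset of an extremally disconnected space is open, so
in such a space no point is approached from two disjoint open sets. One may
measure how badly another space fails to be extremally disconnected at a point
by counting the disjoint open sets which approach that point.

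\begin{definition}
Let $\tau$ be a cardinal. A point of a topological space is a
\emph{$\tau$-point} if there are $\tau$ pairwise disjoint open sets, each of
which has the point in its closure.
\end{definition}

Pierce \cite{Pierce} was led to this notion by his work on modules over
regular rings, and asked about $3$-points in $\beta\om\sm\om$. Hindman
\cite{Hindman} showed that $\beta\om\sm\om$ has $2^{\aleph_0}$-points, and
that under the continuum hypothesis it has no other points.

\subsection{The space $U(\mu)$ and almost disjoint refinements}
Let $\mu$ be an infinite cardinal. The space $U(\mu)$ consists of the
ultrafilters over $\mu$ all of whose members have cardinality $\mu$. The sets
$\hat A=\{\mc U\in U(\mu):A\in\mc U\}$, for $A\in[\mu]^\mu$, form a base for
its topology. Two sets $A,B\in[\mu]^\mu$ are \emph{almost disjoint} if
$|A\cap B|<\mu$, that is, if $\hat A\cap\hat B=\emptyset$. Therefore
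$\mc U$ is a $\tau$-point of $U(\mu)$ exactly when there are families
$\mc O_\ep\su[\mu]^\mu$, for $\ep<\tau$, such that
\begin{gather}
\ep\ne\ep',\ A\in\mc O_\ep,\ A'\in\mc O_{\ep'}\ \Longrightarrow\
|A\cap A'|<\mu,\label{disjoint}\\
(\forall X\in\mc U)(\forall\ep<\tau)(\exists A\in\mc O_\ep)\ A\su X.
\label{hit}
\end{gather}
Such an ultrafilter is also called \emph{strongly $\tau$-decomposable}.

An \emph{almost disjoint refinement} of a family $\mc F\su[\mu]^\mu$ is a
choice of sets $A_X\in[X]^\mu$, for $X\in\mc F$, such that $A_X$ and $A_Y$ are
almost disjoint whenever $X\ne Y$. If $\mc U$ is a $\tau$-point, then every
subfamily of $\mc U$ of size $\tau$ has such a refinement: use a different
$\mc O_\ep$ for each of its members.

Clearly, there are no $\tau$-points in $U(\mu)$ unless $[\mu]^\mu$ contains
$\tau$ pairwise almost disjoint sets. It is classical that it always contains
$\mu^+$ such sets, that it contains $\mu^{\aleph_0}$ of them if $\cf\mu=\om$,
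and that it contains $2^\mu$ of them if $2^{<\mu}=\mu$. By the work of
Baumgartner \cite{Baumgartner}, ZFC does not decide whether $2^\mu$ is
attained, already for $\mu=\om_1$.

\subsection{The problem}
The following problem goes back to Comfort and Hindman \cite{CH}. \emph{Is
every uniform ultrafilter over $\mu$ a $\mu^+$-point of $U(\mu)$? When does it
have an almost disjoint refinement?}

Early results, such as those of Prikry \cite{Prikry} for regular $\mu$, relied
on instances of the generalized continuum hypothesis. The following answers
were then obtained in ZFC. The subject is surveyed in \cite{BSHB}.

\begin{theorem}\label{known}
\begin{enumerate}
\item \textup{(Balcar and Vojt\'a\v s \cite{BV})} Every point of $U(\om)$ is a
$2^{\aleph_0}$-point.
\item \textup{(Balcar and Simon \cite{BS})} If $\mu$ is regular and
uncountable, then every point of $U(\mu)$ is a $\mu^+$-point.
\item \textup{(Simon \cite{Simon})} If $\cf\mu=\om$, then every point of
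$U(\mu)$ is a $\mu^+$-point.
\end{enumerate}
\end{theorem}

This leaves out the singular cardinals of uncountable cofinality, for which,
to the best of our knowledge, the problem has remained open. For uncountable
$\mu$ it also leaves a gap between $\mu^+$ and the sizes which almost disjoint
families may have.

\subsection{The solution}
We show that the obvious necessary condition is sufficient. For every infinite
$\mu$, every $\mc U\in U(\mu)$ and every $\tau$ (Theorem \ref{main} below):
\begin{equation}\label{solution}
\mc U\text{ is a $\tau$-point}\iff
[\mu]^\mu\text{ contains $\tau$ pairwise almost disjoint sets.}
\end{equation}
No assumption beyond ZFC is made. Thus every uniform ultrafilter over every
infinite $\mu$ is a $\mu^+$-point (Corollary \ref{plus}), and either all
uniform ultrafilters over $\mu$ have almost disjoint refinements or none of
them has one (Corollary \ref{adr}).

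\subsection{History}
The idea on which the singular case rests is due to Kojman and Shelah
\cite{KS}. In their study of the algebra $\mc P(\mu)/[\mu]^{<\mu}$ for
$\cf\mu=\om$, they replace a set by the closed set of its accumulation points,
and use club guessing to find, inside each block of that closed set, a member
of a small family which was fixed beforehand. Lemma \ref{closed} below is
their argument. Shelah \cite{Sh861} continued the study of closed sets in
uncountable cofinality. From \cite{Sh861} we take Theorem \ref{partitions}
below, and the device of copying an almost disjoint family along a partition
all of whose pieces meet a given set.

The division into layers along a tower or along an unbounded chain of
functions, in Lemmas \ref{fibers} and \ref{labels}, follows the methods of
\cite{BV,BS}. The second case of Lemma \ref{fibers} adapts the familiar
argument that an ultrafilter with no least unbounded function has regularity
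properties; see \cite{Kanamori}.

\subsection{Description of the proof}
Suppose that $\mu$ is singular, and cut it into $\ka=\cf\mu$ intervals. There
are two obstacles.

First, the cardinalities of the traces of a set $X\in\mc U$ on the intervals
may approach $\mu$ very slowly. We use the projection of $\mc U$ to $\ka$ to
distribute rates of growth among almost disjoint sets of intervals, so that
every $X\in\mc U$ exceeds the prescribed rate somewhere. This part of the
proof is about ultrafilters over a regular cardinal, and it also yields
(\ref{solution}) for regular uncountable $\mu$.

Second, even when the rate is fixed there are $2^\mu$ sets $X$ to take care
of, which is too many for a recursion. Closed sets and club guessing replace
$X$ by a $\ka$-sequence of ordinals. We do not try to guess that sequence
exactly, only to catch it in a sequence of small sets. For a suitable meaning
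of ``small'', the number of attempts which suffices for this is so low that at
each attempt there is still room to avoid everything chosen earlier. The
recursion produces a family of ``ladders'', such that every $X\in\mc U$ meets
all the gaps of some ladder, and such that different ladders do not interfere
with each other. Any almost disjoint family can then be copied onto the gaps.

\subsection{Notation and preliminaries}
For a set $X$ of ordinals, $\acc X$ is the set of all $\alpha>0$ with
$\sup(X\cap\alpha)=\alpha$, and $\conv X$ is the least interval of ordinals
which contains $X$. Let $\ka$ be an infinite regular cardinal. For subsets of
$\ka$, ``almost all'' and ``almost disjoint'' allow fewer than $\ka$
exceptions, and $Y\su^*Z$ means $|Y\sm Z|<\ka$. A function $s$ from a set
$J\in[\ka]^\ka$ into $\mu$ \emph{tends to $\mu$} if for every $\nu<\mu$ we have
$s(j)>\nu$ for almost all $j\in J$.

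The cardinal $\bk$ is the least size of a subset of ${}^\ka\ka$ which is
unbounded under eventual domination. It is regular and larger than $\ka$, and
there is an unbounded sequence $\lng g_\alpha:\alpha<\bk\rng$ of strictly
increasing functions which increases under eventual domination. Such a
sequence has the following property:
\begin{equation}\label{unb}
\begin{split}
&\text{if $B\in[\ka]^\ka$ and $f:B\to\ka$, then for all large enough
$\alpha<\bk$}\\
&\text{there are $\ka$ many $\eta\in B$ with $f(\eta)\le g_\alpha(\eta)$.}
\end{split}
\end{equation}
To see this, apply unboundedness to $\eta\mapsto f(\min(B\sm\eta))$.

We quote two theorems of Shelah. The first is needed only for singular $\mu$,
and the second only for regular $\mu$.

\begin{theorem}[Club guessing, {\cite[Chapter III]{cardarith}}]\label{guess}
Let $\sigma$ be an infinite regular cardinal. There is a family of
$\sigma^{++}$ subsets of $\sigma^{++}$, each of order type $\sigma$, such that
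every club of $\sigma^{++}$ contains a member of the family.
\end{theorem}

\begin{theorem}[\cite{Sh861}]\label{partitions}
Let $\ka$ be regular and uncountable. There are functions
$p_\zeta:\ka\to\ka$, for $\zeta<\bk$, such that for every $B\in[\ka]^\ka$
there is $\zeta$ with $|B\cap p_\zeta^{-1}\{\xi\}|=\ka$ for all $\xi<\ka$.
\end{theorem}

\section{The proof}

\begin{theorem}\label{main}
Let $\mc U$ be a uniform ultrafilter over an infinite cardinal $\mu$, and let
$\tau$ be a cardinal. Then $\mc U$ is a $\tau$-point of $U(\mu)$ if and only
if $[\mu]^\mu$ contains $\tau$ pairwise almost disjoint sets.
\end{theorem}

\begin{proof}
Necessity is clear, and the case $\mu=\om$ is Theorem \ref{known}(1). So let
$\mu$ be uncountable, and fix pairwise almost disjoint sets
$E_\ep\in[\mu]^\mu$ for $\ep<\tau$. We have to find families $\mc O_\ep$ which
satisfy (\ref{disjoint}) and (\ref{hit}).

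Let $\ka=\cf\mu$. If $\mu$ is regular, let $D=\mc U$. If $\mu$ is singular,
fix a strictly increasing sequence $\lng\mu_j:j<\ka\rng$ of regular cardinals
above $\ka$ with supremum $\mu$, and let
\[
I_j=\mu_j\sm\bigcup_{i<j}\mu_i,\qquad
D=\Bigl\{Y\su\ka:\bigcup_{j\in Y}I_j\in\mc U\Bigr\}.
\]
The intervals $I_j$ partition $\mu$. In both cases $D$ is a uniform
ultrafilter over $\ka$.

\begin{definition}
Let $h$ be a partial function from $\ka$ to $\ka$. A \emph{thread of $h$} is a
set $J\in[\dom h]^\ka$ on which $h$ is strictly increasing.
\end{definition}

\begin{lemma}\label{fibers}
There is a family $\mc H$ of partial functions from $\ka$ to $\ka$ such that:
\begin{enumerate}
\item No two members of $\mc H$ have a common thread.
\item For every $\su$-decreasing sequence $\lng Y_i:i<\ka\rng$ of members of
$D$ there is $h\in\mc H$ such that, for every $i<\ka$, the set
$\{\eta:|Y_i\cap h^{-1}\{\eta\}|=\ka\}$ is unbounded in $\ka$.
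\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{tower} is a $\su^*$-decreasing sequence
$\lng Z_\alpha:\alpha<\theta\rng$ of members of $D$, where $\theta\ge\ka$ is
regular, such that no $Y\in D$ satisfies $Y\su^*Z_\alpha$ for all
$\alpha<\theta$.

\smallskip
\emph{Case 1: there is a tower.} Fix one, and put $Z_\theta=\emptyset$. For
every $\alpha\le\theta$ of cofinality $\ka$ fix a strictly increasing sequence
$\lng\alpha_\eta:\eta<\ka\rng$ which is cofinal in $\alpha$. For
$j\in\ka\sm Z_\alpha$ let $h_\alpha(j)$ be the least $\eta$ such that
$j\notin Z_{\alpha_\eta}$, if there is one. Let $\mc H$ consist of these
functions. A thread of $h_\alpha$ is disjoint from $Z_\alpha$ and is almost
contained in $Z_\beta$ for every $\beta<\alpha$. This gives (1).

Let $\lng Y_i:i<\ka\rng$ be given. For $i<\ka$ and $\beta<\theta$ we have
$Y_i\cap Z_\beta\in D$, so
\begin{equation}\label{layer}
|(Y_i\cap Z_\beta)\sm Z_\gamma|=\ka
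\end{equation}
for some $\gamma<\theta$, and then for all larger $\gamma$ as well. Choose
$\alpha\le\theta$ of cofinality $\ka$ such that for all $i<\ka$ and
$\beta<\alpha$ there is $\gamma<\alpha$ which satisfies (\ref{layer}). If
$\theta=\ka$ take $\alpha=\theta$, and otherwise take a closure point.

Fix $i,\nu<\ka$ and let $B=Y_i\cap Z_{\alpha_\nu}$. Let $\eta$ be least such
that $|B\sm Z_{\alpha_\eta}|=\ka$. Then $\eta>\nu$. The sets
$B\sm Z_{\alpha_\xi}$ for $\xi<\eta$, and the set
$Z_\alpha\sm Z_{\alpha_\eta}$, have size less than $\ka$. As $\ka$ is regular,
$h_\alpha(j)=\eta$ for almost all $j\in B\sm Z_{\alpha_\eta}$. Thus $h_\alpha$
is as required in (2).

\smallskip
\emph{Case 2: there is no tower.} Then $\ka>\om$. Indeed, for $\ka=\om$ a
strictly $\su^*$-decreasing sequence in $D$ which cannot be continued has
limit length, and a cofinal subsequence of regular length is a tower.

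For a club $C\su\ka$ with $0\in C$ let $\pi_C(j)=\max(C\cap(j+1))$. Preimages
of bounded sets under $\pi_C$ are bounded. We claim that there is a club $C'$
with $\pi_C^{-1}[C']\notin D$. Take a strictly $\su^*$-decreasing sequence of
clubs which cannot be continued. No $B\in[\ka]^\ka$ is almost contained in all
of its terms, since otherwise $\ka\cap\acc(\acc B)$ would continue it. In
particular, its length has cofinality at least $\ka$. If the claim failed, the
preimages under $\pi_C$ of a cofinal subsequence of regular length would form
a tower.

Given $C'$ as in the claim, let $C''=(C\cap C')\cup\{0\}$. Then
$\pi_{C''}(j)<\pi_C(j)$ on a set in $D$. So, taking intersections at limit
stages, we obtain a $\su$-decreasing sequence $\lng C_\eta:\eta<\ka\rng$ of
clubs which contain $0$, such that
\[
Z_\eta=\{j<\ka:\pi_{C_{\eta+1}}(j)<\pi_{C_\eta}(j)\}\in D
\quad\text{for all }\eta<\ka.
\]
For fixed $j$ the ordinals $\pi_{C_\eta}(j)$ do not increase with $\eta$.
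Hence $u(j)=\{\eta:j\in Z_\eta\}$ is finite. For a finite $a\su\ka$ let
$h_a(j)=\min(u(j)\sm a)$, defined when $a$ is a proper initial segment of
$u(j)$. Let $\mc H$ consist of these functions. If $a\ne b$ and the domains of
$h_a$ and $h_b$ meet, then one of $a,b$, say $a$, is a proper initial segment
of the other, and $h_a$ is constant on $\dom h_b$. This gives (1).

Let $\lng Y_i:i<\ka\rng$ be given. Let $T_i$ be the set of all finite
$a\su\ka$ which are initial segments of $u(j)$ for $\ka$ many $j\in Y_i$. Each
$T_i$ is a tree under end extension, and the trees decrease with $i$. For each
$\eta<\ka$ the set $Y_i\cap Z_\eta$ has size $\ka$, while $\eta+1$ has fewer
than $\ka$ finite subsets. So some $a\in T_i$ has maximum $\eta$, and
therefore $|T_i|=\ka$.

Let $m_i>0$ be least such that $T_i$ has $\ka$ members of size $m_i$. The
numbers $m_i$ do not decrease, so they have a constant value $m$ from some
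$i_0$ on. For each $i\ge i_0$ some $a_i\in T_i$ of size $m-1$ has $\ka$
immediate successors in $T_i$. All the $a_i$ belong to $T_{i_0}$, which has
fewer than $\ka$ members of size $m-1$. Hence one set $a$ equals $a_i$ for
unboundedly many $i$. It has $\ka$ immediate successors in every $T_i$, which
means that $h_a$ is as required in (2).
\end{proof}

Fix such a family $\mc H$. From now on a \emph{thread} is a thread of some
member of $\mc H$. For a thread $J$ this member is unique, and we denote it by
$h_J$. Fix also a sequence $\lng g_\alpha:\alpha<\bk\rng$ as in the
preliminaries.

\begin{lemma}\label{labels}
There are pairwise disjoint families $\mc T_\zeta$ of threads, for
$\zeta<\bk$, such that:
\begin{enumerate}
\item If $J\in\mc T_\zeta$ then $[J]^\ka\su\mc T_\zeta$.
\item For every $\su$-decreasing sequence $\lng Y_i:i<\ka\rng$ of members of
$D$ there is a strictly increasing sequence $\lng\eta_i:i<\ka\rng$ in $\ka$
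with the following property. For every $B\in[\ka]^\ka$ and every $\zeta<\bk$
there is $J\in\mc T_\zeta$ such that
\begin{equation}\label{over}
(\forall j\in J)(\exists i\in B)\ \bigl[\,j\in Y_i\text{ and }
h_J(j)=\eta_i\,\bigr].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a thread $J$ has \emph{height $\alpha$}, where $0<\alpha<\bk$, if for
every $\beta<\alpha$
\[
g_\beta(h_J(j))<j\le g_\alpha(h_J(j))\quad\text{for almost all }j\in J.
\]
A thread has at most one height, and its subsets of size $\ka$ inherit that
height. Partition $\{\alpha<\bk:\cf\alpha=\ka\}$ into stationary sets
$S_\zeta$, for $\zeta<\bk$, and let $\mc T_\zeta$ consist of the threads which
have a height in $S_\zeta$. These families are disjoint and satisfy (1).

Let $\lng Y_i:i<\ka\rng$ be given. By Lemma \ref{fibers} there are
$h\in\mc H$ and a strictly increasing sequence $\lng\eta_i:i<\ka\rng$ such
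that every set $Y_i\cap h^{-1}\{\eta_i\}$ has size $\ka$. Let $B$ and $\zeta$
be given. For $\beta<\bk$ and $i\in B$ let $j(\beta,i)$ be the least member of
$Y_i\cap h^{-1}\{\eta_i\}$ above $g_\beta(\eta_i)$. By (\ref{unb}) there is
$F(\beta)<\bk$ such that $j(\beta,i)\le g_{F(\beta)}(\eta_i)$ for $\ka$ many
$i\in B$. Choose $\alpha\in S_\zeta$ which is closed under $F$, and a strictly
increasing sequence $\lng\beta_\nu:\nu<\ka\rng$ cofinal in $\alpha$.

By recursion on $\nu<\ka$ choose $i_\nu\in B$ so that, with
$j_\nu=j(\beta_\nu,i_\nu)$,
\begin{itemize}
\item $j_\nu\le g_{F(\beta_\nu)}(\eta_{i_\nu})\le g_\alpha(\eta_{i_\nu})$;
\item $g_{\beta_\xi}(\eta_{i_\nu})\le g_{\beta_\nu}(\eta_{i_\nu})$ and
$j_\xi<\eta_{i_\nu}$ for all $\xi<\nu$.
\end{itemize}
The first inequality holds for $\ka$ many choices of $i_\nu$, and the others
hold together for almost all choices. Since $\eta_{i_\nu}<j_\nu$, both $j_\nu$
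and $h(j_\nu)=\eta_{i_\nu}$ increase strictly with $\nu$. So
$J=\{j_\nu:\nu<\ka\}$ is a thread of $h$. It has height $\alpha$ and satisfies
(\ref{over}).
\end{proof}

Note that if $J\in\mc T_\zeta$, $J'\in\mc T_{\zeta'}$ and $|J\cap J'|=\ka$,
then $\zeta=\zeta'$ and $h_J=h_{J'}$.

We can now finish the case of a regular $\mu=\ka$. Let the functions $p_\zeta$
be as in Theorem \ref{partitions}. Put a thread $J\in\mc T_\zeta$ into
$\mc O_\ep$ if $p_\zeta\circ h_J$ maps $J$ injectively into $E_\ep$. If
$J\in\mc O_\ep$ and $J'\in\mc O_{\ep'}$ have $\ka$ common points, then a single
function maps $J\cap J'$ injectively into $E_\ep\cap E_{\ep'}$, so
$\ep=\ep'$. This is (\ref{disjoint}). Given $X\in\mc U$ and $\ep<\tau$, apply
Lemma \ref{labels} with $Y_i=X$ for all $i$. Choose $\zeta$ such that
$p_\zeta$ maps $\{\eta_i:i<\ka\}$ onto $\ka$, and then $B\in[\ka]^\ka$ such
that $i\mapsto p_\zeta(\eta_i)$ maps $B$ injectively into $E_\ep$. A thread
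$J\in\mc T_\zeta$ which satisfies (\ref{over}) belongs to $\mc O_\ep$ and is
contained in $X$. This is (\ref{hit}).

\medskip
\emph{For the rest of the proof $\mu$ is singular.} Let
$\mc T=\bigcup_{\zeta<\bk}\mc T_\zeta$. For $J\in\mc T_\zeta$ and $j\in J$ let
\[
s_J(j)=\mu_\ell,\quad\text{where $\ell$ is least such that }
h_J(j)\le g_\zeta(\ell).
\]
The function $s_J$ tends to $\mu$ and its values are regular cardinals. If
$J,J'\in\mc T$ and $|J\cap J'|=\ka$, then $s_J$ and $s_{J'}$ agree on
$J\cap J'$. These functions are the rates of growth which were mentioned in
the introduction.

\begin{lemma}\label{rate}
For every $X\in\mc U$ there is $J\in\mc T$ such that
$|X\cap I_j|>s_J(j)^{++}$ for all $j\in J$.
\end{lemma}

\begin{proof}
Let $Y_i=\{j<\ka:|X\cap I_j|>\mu_i^{++}\}$. These sets decrease with $i$. The
part of $X$ outside $\bigcup_{j\in Y_i}I_j$ has size at most
$\ka\cdot\mu_i^{++}<\mu$, so $Y_i\in D$. Let $\lng\eta_i:i<\ka\rng$ be given by
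Lemma \ref{labels}. By (\ref{unb}) there is $\zeta$ such that
$B=\{i:\eta_i\le g_\zeta(i)\}$ has size $\ka$. Take $J\in\mc T_\zeta$ which
satisfies (\ref{over}). For $j\in J$ there is $i$ with $j\in Y_i$ and
$h_J(j)\le g_\zeta(i)$. Then $s_J(j)\le\mu_i$, and the conclusion follows.
\end{proof}

Nothing more about $\mc U$ will be used. We turn to closed sets.

\begin{lemma}\label{closed}
For every $j<\ka$ and every infinite regular $\sigma$ there is a family
$\mc C(j,\sigma)$ of at most $\mu_j$ subsets of $I_j$, each of order type
$\sigma$, such that whenever $|X\cap I_j|>\sigma^{++}$, some member of
$\mc C(j,\sigma)$ is contained in $\acc X$.
\end{lemma}

\begin{proof}
We may assume that $\sigma^{++}<\mu_j$. For every $\gamma<\mu_j$ of cofinality
$\sigma^{++}$ fix a strictly increasing, continuous and cofinal function
$e_\gamma:\sigma^{++}\to\gamma$. Let $\mc C(j,\sigma)$ consist of those sets
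$e_\gamma[c]$, with $c$ in the family of Theorem \ref{guess}, which are
contained in $I_j$.

Given $X$, let $\gamma<\mu_j$ be the supremum of the first $\sigma^{++}$
members of $X\cap I_j$. Then $\gamma\cap\acc(X\cap I_j)$ is a club of $\gamma$
which is contained in $I_j$. Its preimage under $e_\gamma$ is a club of
$\sigma^{++}$, and so contains one of the sets $c$.
\end{proof}

Thus a set $X$ gives rise to a partial function on $\ka$ which picks members
of the families $\mc C(j,\sigma)$. The next definition measures how hard it is
to catch such functions.

\begin{definition}
Let $J\in[\ka]^\ka$, and let $t$ and $r$ be functions which assign an infinite
cardinal to every $j\in J$.
\begin{enumerate}
\item An \emph{$r$-selector over $J$} is a function $f$ with
$\dom f\in[J]^\ka$ and $f(j)<r(j)$ for all $j\in\dom f$.
\item A \emph{$t$-slalom over $J$} is a function $S$ with $\dom S\in[J]^\ka$
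such that each $S(j)$ is a set of at most $t(j)$ ordinals.
\item A \emph{$t$-patchwork over $J$} is a set of $t$-slaloms over $J$ with
pairwise almost disjoint domains. It \emph{catches} a selector $f$ if it has a
member $S$ such that $f(j)\in S(j)$ for $\ka$ many $j\in\dom f\cap\dom S$.
\item $w(t,r,J)$ is the least size of a family of $t$-patchworks over $J$ such
that every $r$-selector over $J$ is caught by one of them.
\end{enumerate}
\end{definition}

A patchwork over $J$ can be restricted to any $K\in[J]^\ka$: restrict its
members, and discard those whose domains become smaller than $\ka$. This does
not change which selectors over $K$ are caught.

\begin{fact}\label{w}
Let $t,s,r,r'$ assign infinite cardinals to the members of $J\in[\ka]^\ka$.
\begin{enumerate}
\item If $K\in[J]^\ka$ and $r'\le r$ pointwise, then $w(t,r',K)\le w(t,r,J)$.
\item If $t<r$ pointwise, then $w(t,r,J)$ is infinite.
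\item $w(t,r,J)\le w(s,r,J)\cdot w(t,s,J)$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) follows by restriction.

(2) Let finitely many $t$-patchworks be given. Starting from $K=J$, go through
them one at a time. If the present patchwork has a member $S$ with
$|K\cap\dom S|=\ka$, mark one such $S$ and replace $K$ by $K\cap\dom S$. The
final $K$ is contained in the domain of every marked slalom, and is almost
disjoint from the domains of all the others. For $j\in K$ choose $f(j)<r(j)$
outside the finitely many marked sets $S(j)$. Then $f$ is not caught.

(3) For each $s$-slalom $S$ and $j\in\dom S$ fix an ordinal-valued function
$e_{S,j}$ on $s(j)$ whose range contains $S(j)$. Given an $s$-patchwork
$\mc P$ and a $t$-patchwork $\mc Q$, form the slaloms
\[
j\mapsto e_{S,j}[\,T(j)\cap s(j)\,]\qquad(j\in\dom S\cap\dom T)
\]
for all $S\in\mc P$ and $T\in\mc Q$ with $|\dom S\cap\dom T|=\ka$. They make up
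a $t$-patchwork $\mc P*\mc Q$. Suppose that $\mc P$ catches $f$, say
$f(j)\in S(j)$ for all $j\in L$, where $|L|=\ka$. Choose an $s$-selector $f'$
with domain $L$ such that $e_{S,j}(f'(j))=f(j)$. If $\mc Q$ catches $f'$, then
$\mc P*\mc Q$ catches $f$. Now let $\mc P$ and $\mc Q$ range over families
which witness the values of $w(s,r,J)$ and $w(t,s,J)$.
\end{proof}

For $J\in\mc T$ and $j\in J$ let $r_J(j)=(\mu_j+s_J(j))^+$. Thus
$s_J(j)<r_J(j)<\mu$, and $|\mc C(j,s_J(j))|<r_J(j)$.

\begin{definition}
A thread $J\in\mc T$ is \emph{balanced} if there is a function $t$ from $J$ to
the infinite cardinals which tends to $\mu$, satisfies $t(j)^+<s_J(j)$ for all
$j\in J$, and satisfies
\begin{equation}\label{balance}
w(t,r_J,J)\le w(t,s_J,K)\quad\text{for all }K\in[J]^\ka.
\end{equation}
\end{definition}

The left side of (\ref{balance}) will be the length of our recursion. The
right side bounds from below the number of steps which are needed to obstruct
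it.

\begin{lemma}\label{balanced}
Every $J_0\in\mc T$ has a balanced subset.
\end{lemma}

\begin{proof}
Write $s=s_{J_0}$ and $r=r_{J_0}$. Choose $J_1\in[J_0]^\ka$ for which
$w_0=w(s,r,J_1)$ is as small as possible. By Fact \ref{w}, $w_0$ is infinite
and $w(s,r,K)=w_0$ for all $K\in[J_1]^\ka$.

Since $s$ tends to $\mu$, there is a strictly increasing function
$\varphi:J_1\to J_1$ such that $r(j)<s(\varphi(j))$ for all $j\in J_1$. On
$J_2=\varphi[J_1]$ define
\[
t(\varphi(j))=s(j),\qquad r'(\varphi(j))=r(j).
\]
Then $t$ tends to $\mu$, and $t<r'<s$ pointwise on $J_2$. In particular,
$t(j)^+<s(j)$ for $j\in J_2$. The bijection $\varphi$ transports selectors and
patchworks, so for every $K\in[J_2]^\ka$
\[
w(t,s,K)\ge w(t,r',K)=w(s,r,\varphi^{-1}[K])=w_0.
\]
Choose $J\in[J_2]^\ka$ for which $w_1=w(t,s,J)$ is as small as possible. Then
$w_1\ge w_0$, and for every $K\in[J]^\ka$
\[
w(t,r,J)\le w(s,r,J)\cdot w(t,s,J)=w_0\cdot w_1=w_1\le w(t,s,K).
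\]
As $s_J$ and $r_J$ are the restrictions of $s$ and $r$, the thread $J$ is
balanced.
\end{proof}

\begin{definition}
\begin{enumerate}
\item Two sets of ordinals $a,b$ are \emph{apart} if $a\cap\conv b=\emptyset$
or $b\cap\conv a=\emptyset$.
\item A \emph{ladder} is a sequence $d=\lng d_j:j\in L\rng$ such that
$L\in[\ka]^\ka$, $d_j\su I_j$, and the order types of the sets $d_j$ are
infinite cardinals which tend to $\mu$.
\item A set $X\su\mu$ \emph{fills} the ladder $d$ if $d_j\su\acc X$ for all
$j\in\dom d$.
\item Ladders $d,d'$ \emph{cohere} if for almost all $j\in\dom d\cap\dom d'$
the sets $d_j$ and $d'_j$ are equal or apart.
\end{enumerate}
\end{definition}

In particular, ladders with almost disjoint domains cohere.

\begin{lemma}\label{ladders}
Let $J\in\mc T$ be balanced. There is a family $\mc D_J$ of pairwise coherent
ladders, with domains contained in $J$, such that every $X\su\mu$ which
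satisfies $|X\cap I_j|>s_J(j)^{++}$ for $\ka$ many $j\in J$ fills a member of
$\mc D_J$.
\end{lemma}

\begin{proof}
Write $s=s_J$, $r=r_J$ and $\mc C_j=\mc C(j,s(j))$. Let $t$ witness that $J$
is balanced, and let $\lambda=w(t,r,J)$. Fix $t$-patchworks $\mc P_\alpha$,
for $\alpha<\lambda$, which together catch all $r$-selectors over $J$.
Identify $\mc C_j$ with a subset of $r(j)$, and delete all other ordinals from
the values of the slaloms. Then for $H\in\mc P_\alpha$ and $j\in\dom H$ the
set $H(j)$ is a subfamily of $\mc C_j$ of size at most $t(j)$, and every
sequence $\lng c_j:j\in L\rng$ with $L\in[J]^\ka$ and $c_j\in\mc C_j$ is
caught by some $\mc P_\alpha$.

Every $c\in\mc C_j$ has order type $s(j)>t(j)^+$. Cut it into consecutive
segments $c[\eta]$, for $\eta<s(j)$, each of order type $t(j)^+$. For a fixed
$c$ the intervals $\conv c[\eta]$ are pairwise disjoint.

By recursion on $\alpha<\lambda$ we define some ladders, together with a
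$t$-patchwork $\mc W_\alpha$ over $J$ which records the ordinals used in them.
Suppose that $\mc W_\beta$ is defined for all $\beta<\alpha$.

Fix $H\in\mc P_\alpha$. For $\beta<\alpha$ and $W\in\mc W_\beta$ with
$|\dom W\cap\dom H|=\ka$, define a function $S_W$ on $\dom W\cap\dom H$ by
\[
S_W(j)=\{\eta<s(j):W(j)\cap\conv c[\eta]\ne\emptyset
\text{ for some }c\in H(j)\}.
\]
Each pair from $W(j)\times H(j)$ contributes at most one $\eta$, so
$|S_W(j)|\le t(j)$. For a fixed $\beta$ the slaloms $S_W$ therefore form a
$t$-patchwork $\mc S_\beta$. Call an $s$-selector over $\dom H$ \emph{free} if
it is caught by no $\mc S_\beta$ with $\beta<\alpha$. For every
$K\in[\dom H]^\ka$ we have $|\alpha|<\lambda\le w(t,s,K)$ by (\ref{balance}),
so $K$ contains the domain of a free selector. Let $F_{\alpha,H}$ be a maximal
family of free selectors with pairwise almost disjoint domains. Then
\begin{equation}\label{maximal}
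(\forall K\in[\dom H]^\ka)(\exists f\in F_{\alpha,H})\ |K\cap\dom f|=\ka.
\end{equation}

For $f\in F_{\alpha,H}$ and $j\in\dom f$ choose sets
\[
d^{\alpha,H,f}_{j,c}\su c[f(j)]\qquad(c\in H(j))
\]
which have order type $t(j)$ and are pairwise apart. This is done along a
well-ordering of $H(j)$. When $c$ is reached, at most $t(j)$ ordinals have
been used, while $c[f(j)]$ consists of $t(j)^+$ consecutive segments of order
type $t(j)$. So the convex hull of one of these segments contains no used
ordinal, and we take that segment. Put
\[
W^{\alpha,H,f}(j)=\bigcup_{c\in H(j)}d^{\alpha,H,f}_{j,c}\qquad(j\in\dom f).
\]
This is a $t$-slalom. Different pairs $(H,f)$, with $H\in\mc P_\alpha$ and
$f\in F_{\alpha,H}$, give almost disjoint domains. So these slaloms form a
$t$-patchwork, which we take as $\mc W_\alpha$. The \emph{ladders of type
$(\alpha,H,f)$} are all the sequences
\[
\lng d^{\alpha,H,f}_{j,c_j}:j\in L\rng,\quad\text{where }L\in[\dom f]^\ka
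\text{ and }c_j\in H(j)\text{ for }j\in L.
\]
They are indeed ladders, because $t$ tends to $\mu$. This completes the
recursion. Let $\mc D_J$ consist of the ladders of all types.

We check coherence. Let $d$ have type $(\alpha,H,f)$ and let $d'$ have type
$(\beta,H',f')$, where $\beta\le\alpha$, and assume that
$|\dom d\cap\dom d'|=\ka$. If $\beta=\alpha$ then $(H',f')=(H,f)$, and $d_j$
and $d'_j$ are equal or apart for every $j$ in both domains. If $\beta<\alpha$,
let $W=W^{\beta,H',f'}$. The slalom $S_W$ was defined when $H$ was treated at
stage $\alpha$, and $f$ is free. So $f(j)\notin S_W(j)$ for almost all
$j\in\dom d\cap\dom d'$. For such $j$ the interval $\conv d_j$ is disjoint
from $W(j)$, and $W(j)$ contains $d'_j$.

Finally, let $X$ be as in the statement. By Lemma \ref{closed} there are
$L\in[J]^\ka$ and $c_j\in\mc C_j$, for $j\in L$, with $c_j\su\acc X$. There
are $\alpha<\lambda$ and $H\in\mc P_\alpha$ such that
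$K=\{j\in L\cap\dom H:c_j\in H(j)\}$ has size $\ka$. Take $f$ as in
(\ref{maximal}). Then $X$ fills the ladder
$\lng d^{\alpha,H,f}_{j,c_j}:j\in K\cap\dom f\rng$.
\end{proof}

Let $\mc J$ be a maximal family of pairwise almost disjoint balanced threads,
and let $\mc D=\bigcup_{J\in\mc J}\mc D_J$. Any two members of $\mc D$ cohere.

\begin{claim}\label{fills}
Every $X\in\mc U$ fills a member of $\mc D$.
\end{claim}

\begin{proof}
Let $J_0\in\mc T$ be given by Lemma \ref{rate}. By Lemma \ref{balanced} and
the maximality of $\mc J$ there is $J\in\mc J$ with $|J\cap J_0|=\ka$. The
functions $s_J$ and $s_{J_0}$ agree on $J\cap J_0$, so Lemma \ref{ladders}
applies to $J$ and $X$.
\end{proof}

It remains to copy the sets $E_\ep$ onto the ladders. For a ladder $d$, an
index $j\in\dom d$ and $\eta<\otp d_j$, the \emph{$\eta$-th gap of $d_j$} is
the open interval between the $\eta$-th and the $(\eta+1)$-st members of
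$d_j$. The gaps of $d_j$ are pairwise disjoint subsets of
$\conv d_j\su I_j$. Say that a set $A$ is a \emph{copy of $E_\ep$ on $d$} if it
consists of exactly one point from the $\eta$-th gap of $d_j$ for each
$j\in\dom d$ and each $\eta\in E_\ep\cap\otp d_j$. The order types of the sets
$d_j$ tend to $\mu$, so every $\eta\in E_\ep$ contributes a point, and
$|A|=\mu$. Let $\mc O_\ep$ be the family of all copies of $E_\ep$ on members
of $\mc D$.

If $X$ fills $d$, then $X$ meets every gap of every $d_j$, because the upper
endpoint of the gap belongs to $\acc X$. So $X$ contains a copy of each
$E_\ep$ on $d$. Together with Claim \ref{fills}, this proves (\ref{hit}).

\begin{claim}
If $\ep\ne\ep'$, $A\in\mc O_\ep$ and $A'\in\mc O_{\ep'}$, then
$|A\cap A'|<\mu$.
\end{claim}

\begin{proof}
Let $A$ and $A'$ be copies on $d$ and $d'$ respectively. The set $A\cap A'$
meets $I_j$ only if $j\in\dom d\cap\dom d'$. Fix $j_0<\ka$ such that $d_j$ and
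$d'_j$ are equal or apart for all such $j>j_0$.

If $d_j=d'_j$, then a point of $A\cap A'\cap I_j$ lies in a gap whose number
belongs to both $E_\ep$ and $E_{\ep'}$. Hence
$|A\cap A'\cap I_j|\le|E_\ep\cap E_{\ep'}|$. Suppose that $d_j$ and $d'_j$ are
apart, say $d'_j\cap\conv d_j=\emptyset$. Between any two points of
$A'\cap I_j$ there is a member of $d'_j$, so at most one of these points lies
in $\conv d_j$. Since $A\cap I_j\su\conv d_j$, we get
$|A\cap A'\cap I_j|\le1$. Altogether,
\[
|A\cap A'|\le\mu_{j_0}+\ka\cdot(|E_\ep\cap E_{\ep'}|+1)<\mu.\qedhere
\]
\end{proof}

This is (\ref{disjoint}), and Theorem \ref{main} is proved.
\end{proof}

\begin{corollary}\label{plus}
For every infinite cardinal $\mu$, every point of $U(\mu)$ is a
$\mu^+$-point. If $\cf\mu=\om$, every point of $U(\mu)$ is a
$\mu^{\aleph_0}$-point.
\end{corollary}

\begin{proof}
Almost disjoint families of these sizes exist. We recall why for singular
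$\mu$, with $\ka$ and $\mu_j$ as above. Given functions
$f_\xi\in\prod_{j<\ka}\mu_j^+$ for $\xi<\mu$, any $f$ in this product with
$f(j)\notin\{f_\xi(j):\xi<\mu_j\}$ for all $j$ eventually differs from each of
them. So the product contains $\mu^+$ pairwise eventually different functions
$f$. The corresponding sets $\{(j,f(j),\xi):j<\ka,\ \xi<\mu_j\}$ are almost
disjoint subsets, of size $\mu$, of a set of size $\mu$. If $\ka=\om$, the
same is true of the $\mu^{\aleph_0}$ sets
$\{(f\mathord{\restriction}n,\xi):n<\om,\ \xi<\mu_n\}$, for $f:\om\to\mu$.
\end{proof}

\begin{corollary}\label{adr}
Let $\mc U$ be a uniform ultrafilter over an infinite cardinal $\mu$. A family
$\mc F\su\mc U$ has an almost disjoint refinement if and only if $[\mu]^\mu$
contains $|\mc F|$ pairwise almost disjoint sets. In particular, $\mc U$ itself
has one if and only if there is an almost disjoint family of size $2^\mu$ over
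$\mu$. This is the case whenever $2^\mu=\mu^+$ or $2^{<\mu}=\mu$, and so for
every strong limit cardinal $\mu$.
\end{corollary}

\begin{proof}
A refinement of $\mc F$ is an almost disjoint family of size $|\mc F|$.
Conversely, apply Theorem \ref{main} with $\tau=|\mc F|$, enumerate $\mc F$ as
$\{X_\ep:\ep<\tau\}$ without repetitions, and choose a member of $\mc O_\ep$
inside $X_\ep$. For the remaining statements recall that $|\mc U|=2^\mu$.
\end{proof}

\section{Concluding remarks}

For singular $\mu$ the families $\mc O_\ep$ were defined from the sets $E_\ep$
and the projection $D$ alone. So the same $\tau$ open sets serve all the
uniform ultrafilters over $\mu$ which project to $D$.

When $\cf\mu>\om$, one cannot go on from here to arbitrary nowhere dense sets,
even for $\tau=2$. Partition $\mu$ into sets $A_n$ of size $\mu$, for $n<\om$.
Every member of $[\mu]^\mu$ meets some $A_n$ in $\mu$ points, so
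$N=U(\mu)\sm\bigcup_n\hat A_n$ is nowhere dense. Let $O_0$ and $O_1$ be
disjoint open sets. For each $n$ choose $B_n\in[A_n]^\mu$ such that
$\hat B_n$ misses one of them. Some $O_i$ is missed for infinitely many $n$;
let $B$ be the union of the corresponding sets $B_n$. The union of the
corresponding sets $\hat B_n$ is dense in $\hat B$, so $\hat B$ misses $O_i$.
But $\hat B$ meets $N$, and therefore $N$ is not contained in the closure of
$O_i$.

Finally, closed sets do a somewhat different job here from the one they do in
\cite{KS}. There they are used to pass to a subalgebra whose density can be
computed, and thereby to leave the large almost disjoint families behind. Here
the length $\lambda$ of the recursion is never computed. Lemma \ref{balanced}
only compares one catching number with another, by moving the same problem to
later coordinates, and this is why neither cardinal arithmetic nor the
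structure of pcf enters the proof. Moreover, the large almost disjoint families
are recovered at the end. A set whose accumulation points include a given
ladder meets every gap of that ladder, and so the number $\tau$ of open sets
may be much larger than the number of steps which were used to find the
ladders.

\end{document}
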